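\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[A fractional Dehn twist and minimal dilatations]
{A fractional Dehn twist and the asymptotic behavior of minimal pseudo-Anosov dilatations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\delta_{g,n}$ for the least dilatation of a pseudo-Anosov mapping class in genus $g$ with $n$ punctures.
Kin and Takasawa showed that $\limsup_{n\to\infty} n\log\delta_{g,n}/\log n\le 2$
when $g\ge2$ satisfies a coprimality condition.
We give a short proof that
$$\delta_{g,n}\le (4n+1)^{1/n}\qquad\text{for all } g\ge2 \text{ and } n\ge1 .$$
This yields their theorem for every $g\ge2$, with $1$ in place of $2$.
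Our examples are products of two explicit homeomorphisms of a square-tiled surface.
The proof uses the Nielsen--Thurston classification and the action on the fundamental group.
\end{abstract}
\maketitle

\section{Introduction}

Let $\varSigma_{g,n}$ denote the closed orientable surface of genus $g$ with $n$ points removed.
Its mapping classes preserve orientation and are allowed to permute the punctures.
A pseudo-Anosov class $\phi$ has a representative that preserves two transverse measured foliations
and scales their measures by $\lambda(\phi)^{\pm1}$, where $\lambda(\phi)>1$ is the {\it dilatation}.
We are interested in the smallest dilatation $\delta_{g,n}$ that occurs on $\varSigma_{g,n}$.

For closed surfaces, $\log\delta_{g,0}$ has order $1/g$ by Penner \cite{Penner}.
In genus $0$ and $1$, $\log\delta_{g,n}$ has order $1/n$ by Hironaka--Kin \cite{HK} and Tsai \cite{Tsai}.
Tsai also found that for each fixed $g\ge2$ the order is $\log n/n$.
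The constants in her bounds depend on $g$, and Yazdi \cite{Yazdi} improved the one in the lower bound.
For the upper bound, Kin and Takasawa obtained a single constant valid in infinitely many genera.

\begin{thm}[\cite{KT}]
\label{thm_KT}
Let $g\ge2$, and assume that
\begin{quote}
$(*)$\quad for every integer $0\le s\le g$, at least one of $s$ and $s+1$ is coprime to $2g+1$.
\end{quote}
Then $\displaystyle\limsup_{n\to\infty}\frac{n\log\delta_{g,n}}{\log n}\le2$.
\end{thm}

\noindent
They asked whether $(*)$ can be dropped.
The following theorem contains Theorem~\ref{thm_KT} and answers their question.

\begin{thm}
\label{thm_main}
For all $g\ge2$ and $n\ge1$ we have $\delta_{g,n}\le(4n+1)^{1/n}$.
In particular, for every $g\ge2$,
$$\limsup_{n\to\infty}\frac{n\log\delta_{g,n}}{\log n}\le1 .$$
\end{thm}

The examples in \cite{KT} come from fibrations of the magic $3$-manifold.
That proof needs the Thurston norm and the Teichm\"uller polynomial of this manifold,
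formulas for the boundary components and prongs of the fibers, and an asymptotic study of roots of polynomials.
Condition $(*)$ supplies enough primitive fibered classes.
The method also bounds the volumes of the mapping tori, which we do not consider here.

We work on the surface alone, with one construction for all $g$ and $n$.
We glue the two ends of a cylinder tiled by squares, and compose a horizontal shear $h$ with a vertical push $\sigma$.
The product permutes $n$ points cyclically.
It is pseudo-Anosov on their complement because it has infinite order and no reducing curves.
The bound on its dilatation is read off from three formulas in the fundamental group.

The ingredients have the following sources.
The map $h$ is a variant of the root of a Dehn twist of degree $2g-1$ found by Margalit and Schleimer \cite{MS}.
Producing pseudo-Anosov classes by pushing points goes back to Kra \cite{Kra}.
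Keeping the dilatation small by letting the map act as a shift on most of the surface is Penner's idea \cite{Penner}.
It is also used in \cite{HK,Tsai}, and Hironaka \cite{Hironaka} develops it in general.

Kin and Takasawa also asked whether $n\log\delta_{g,n}/\log n$ converges.
Theorem~\ref{thm_main} does not settle this, but it suggests a value.

\begin{ques}
Is $\displaystyle\lim_{n\to\infty}\frac{n\log\delta_{g,n}}{\log n}=1$ for every $g\ge2$?
\end{ques}

\section{Mapping classes and growth of words}

By the Nielsen--Thurston classification \cite[Theorem~13.2]{FM},
a mapping class of $\varSigma_{g,n}$ is pseudo-Anosov if it has infinite order and is not reducible.
Here {\it reducible} means that some representative preserves a nonempty finite union of disjoint simple closed curves,
none of which bounds a disk with at most one puncture.

Let $\iota$ denote the geometric intersection number and $T_\gamma$ the Dehn twist about $\gamma$.
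For essential simple closed curves $c$ and $\gamma$ we have, by \cite[Proposition~3.2]{FM},
\begin{equation}
\label{eq_twist}
\iota(T_\gamma^k(c),c)=|k|\,\iota(c,\gamma)^2 .
\end{equation}

If the generators of a group are given positive weights, the {\it weight} of a word is the sum of the weights of its letters,
where a generator and its inverse weigh the same.
The next lemma is the easy half of the standard relation between dilatation and word growth; see \cite[Expos\'e~10]{FLP}.

\begin{lem}
\label{lem_growth}
Let $f$ be a homeomorphism of $\varSigma=\varSigma_{g,n}$ that fixes a point $v$ and represents a pseudo-Anosov class $\phi$.
Suppose that $\pi_1(\varSigma,v)$ has a finite set of generators $s$ with weights $w(s)>0$
such that each $f_*(s)$ is given by a word of weight at most $t\,w(s)$.
Then $\lambda(\phi)\le t$.
\end{lem}

\begin{proof}
For a closed curve $c$, let $I(c)$ be the infimum, over its free homotopy class,
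of the transverse measure of an invariant foliation of $\phi$.
Choose the foliation so that $I(f(c))=\lambda(\phi)I(c)$, and fix $c$ with $I(c)>0$.
Each generator is represented by a loop of finite measure.
Hence there is a constant $K$ such that $I$ is at most $K$ times the weight on every word.
If $c$ is given by a word of weight $W$, then $f^k(c)$ is given by a word of weight at most $t^kW$.
Thus $\lambda(\phi)^kI(c)\le Kt^kW$ for all $k\ge1$.
\end{proof}

\section{The square-tiled surface $X$}

Throughout this section we fix $g\ge2$ and $n\ge1$, and put $q=2g-1$.

\subsection{The homeomorphisms $h$, $\sigma$ and $f$}

Tile the cylinder $C=(\mathbb R/q\mathbb Z)\times[0,n]$ by unit squares.
We use coordinates $(x,y)$ and call $y$ the {\it height}.
Glue the top edges to the bottom edges by the translations
\begin{equation}
\label{eq_glue}
(j+s,\,n)\sim(n-j+s,\,0)\qquad(j\in\mathbb Z/q\mathbb Z,\ 0\le s\le1).
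\end{equation}
The result is a closed oriented surface $X$; see Figure~\ref{fig_X}.
The point $(j,n)$ is identified with both $(n-j,0)$ and $(n-j+2,0)$.
Since $q$ is odd, all vertices on $\partial C$ become a single point $v$.
So $X$ is the union of an open annulus and a bouquet of $q$ circles.
Therefore $\chi(X)=1-q$, and $X$ has genus $g$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \d in {0,7}{
\begin{scope}[xshift=\d cm]
\draw[gray!60] (0,0) grid (5,4);
\foreach \j in {0,...,4}{
\node[above] at (\j+0.5,4) {\scriptsize $\j$};
\node[below] at (4.5-\j,0) {\scriptsize $\j$};}
\foreach \j in {0,...,3}{\fill (\j+0.5,\j+0.5) circle (2pt);}
\end{scope}}
\draw[very thick,->] (2,4)--(2,2)--(3,2)--(3,4);
\draw[thick,dashed] (2,2)--(2.5,3)--(3,2);
\node[below] at (2.5,2) {$a_{2,2}$};
\begin{scope}[xshift=7cm]
\draw[very thick,->] (2,0)--(2,4);
\draw[thick,dashed,->] (1,0)--(1,0.5)--(3,0.75)--(3,4);
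\node[left] at (2,3.5) {$b_2$};
\end{scope}
\end{tikzpicture}
\caption{The surface $X$ and the set $P$ for $g=3$, $n=4$.
The two vertical sides are identified, as are edges with equal labels.
(left) The loop $a_{2,2}$, with the image of its horizontal edge under $\sigma$ dashed.
(right) The loop $b_2$, with $h(b_2)$ dashed.}
\label{fig_X}
\end{figure}

Let $\theta(y)$ be $-1$ for $y\le\frac12$, $+1$ for $y\ge\frac34$, and affine in between. Define
$$h(x,y)=(x+\theta(y),\,y).$$
This respects (\ref{eq_glue}), since raising $j$ by $1$ lowers $n-j$ by $1$.
So $h$ is a homeomorphism of $X$.
Let $A$ be the annulus $\frac12<y<\frac34$, and let $\gamma$ be its middle circle, which is nonseparating in $X$.
The map $h^q$ is the identity outside $A$ and makes two full turns across $A$. Hence
\begin{equation}
\label{eq_root}
h^q=T_\gamma^{\pm2}.
\end{equation}

Let $\sigma$ move each point $(x,y)$ straight up by the distance $2\operatorname{dist}(x,\mathbb Z)$,
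continuing through the glued edges when necessary.
Because (\ref{eq_glue}) preserves $x$ modulo $1$, this is a homeomorphism of $X$.
It fixes the vertical edges pointwise and takes the center of each square to the center of the square above.
Scaling the distance down to $0$ gives an isotopy from $\sigma$ to the identity.

Now put
$$f=h\circ\sigma,\qquad P=\{p_0,\dots,p_{n-1}\},\qquad p_i=(i+\tfrac12,\,i+\tfrac12).$$
Then $f(v)=v$ and $f(p_i)=p_{i+1}$ for $i<n-1$, while $f(p_{n-1})=h(\frac32,\frac12)=p_0$.
So $f$ defines a mapping class $\phi$ of $X\setminus P\cong\varSigma_{g,n}$.
On the closed surface $X$, the maps $f$ and $h$ are isotopic.

\subsection{Invariant curves}

\begin{lem}
\label{lem_closed}
If $c$ is an essential simple closed curve in $X$ with $\iota(h^k(c),c)=0$ for all $k$, then $c$ is isotopic to $\gamma$.
\end{lem}

\begin{proof}
By (\ref{eq_twist}) and (\ref{eq_root}) we have $\iota(c,\gamma)=0$, so we may assume that $c$ lies in $Y=X\setminus A$.
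Suppose that $c$ is not parallel to $\partial Y$.

On $Y$, the map $h$ generates a group of order $q$ that fixes $v$ and acts freely elsewhere.
The quotient is obtained by reducing $x$ modulo $1$. It is an annulus with one cone point, of order $q$.
Lift a hyperbolic metric with geodesic boundary from this orbifold to $Y$, and take $c$ to be a geodesic.
The geodesics $h^k(c)$ form no bigons in $Y$, and hence none in $X$, as a disk cannot contain $A$.
So any two of them are disjoint or equal.
They miss $v$, because $h$ rotates about $v$ with odd order $q\ge3$, so that a geodesic through $v$ crosses its image.

Therefore $c$ covers a simple closed curve in the annulus that misses the cone point.
Any such curve cuts off either a disk with at most one cone point, or a boundary collar with no cone point.
The preimage of this region in $Y$ consists of disks or of boundary collars.
So $c$ is inessential or parallel to $\partial Y$, a contradiction.
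\end{proof}

\begin{prop}
\label{prop_pA}
The class $\phi$ is pseudo-Anosov.
\end{prop}

\begin{proof}
By (\ref{eq_root}), $\phi$ has infinite order even after the punctures are filled in.
Suppose that $\phi$ is reducible.
Let $F$ be isotopic to $f$ relative to $P$ and preserve a reducing system of curves $\mathcal C$.
Let $c$ be a component of $\mathcal C$.

Stack copies of $C$ indexed by $\mathbb Z$, gluing the top of each to the bottom of the next by (\ref{eq_glue}).
This gives an infinite cyclic cover $\widetilde X\to X$ on which the height is a real-valued function.
The preimage of $P$ consists of one point $\tilde p_i$ at height $i+\frac12$ for each $i\in\mathbb Z$.
Let $\tilde h$ be the lift of $h$ that preserves height.
The isotopy from $h$ to $f$ to $F$ lifts to an isotopy from $\tilde h$ to a lift $\widetilde F$ of $F$.
Since $\sigma$ raises the centers of squares by $1$,
$$\widetilde F(\tilde p_i)=\tilde p_{i+1}\qquad(i\in\mathbb Z).$$
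For $U\subset\widetilde X$ put $J(U)=\{i:\tilde p_i\in U\}$.
We shall find $U$ and $k\ge1$ such that $J(U)$ is nonempty, bounded above, and equal to $J(U)+k$. This is absurd.

First suppose that $c$ bounds a disk in $X$, and let $U$ be a lift of this disk.
Then $J(U)$ is finite and has at least two elements. Let $k\ge1$ be the difference of two of them.
The disks $U$ and $\widetilde F^k(U)$ meet.
Their boundaries lie over $\mathcal C$, and so are disjoint or equal.
Hence one disk contains the other.
The sets $J(U)$ and $J(\widetilde F^k(U))=J(U)+k$ are thus nested and of the same size, so they are equal.

Now suppose that $c$ is essential in $X$.
Each $h^m(c)$ is isotopic in $X$ to the component $F^m(c)$ of $\mathcal C$,
so $c$ is isotopic to $\gamma$ in $X$ by Lemma~\ref{lem_closed}.
Choose $k\ge1$ with $F^k(c)=c$.
The lifts of $\gamma$ are circles preserved by $\tilde h$.
No two of them are isotopic, since the surface between them contains a copy of $Y=X\setminus A$, which has genus $g-1>0$.
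So the lifts of $c$ are pairwise non-isotopic circles, and $\widetilde F^k$ permutes them while fixing their isotopy classes.
It therefore preserves each of them.
A lift of $c$ separates the two ends of $\widetilde X$. Let $U$ be its lower side, so that $J(U)$ is nonempty and bounded above.
As $\widetilde F$ does not exchange the ends, $\widetilde F^k(U)=U$, and again $J(U)+k=J(U)$.
\end{proof}

\subsection{The action on the fundamental group}

For $j\in\mathbb Z/q\mathbb Z$ and $1\le i\le n$, define the following loops at $v$ (Figure~\ref{fig_X}).
\begin{itemize}
\item $a_{j,i}$ runs down from $(j,n)$ to $(j,i)$, right to $(j+1,i)$, and up to $(j+1,n)$.
\item $b_j$ runs up from $(j,0)$ to $(j,n)$.
\end{itemize}
These loops generate $\pi_1(X\setminus P,v)$.
Indeed, each square contains at most one puncture, so every loop can be pushed into the $1$-skeleton of the tiling.
The segments $\{j\}\times[1,n]$ form a maximal tree in this graph,
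and the $a_{j,i}$ and $b_j$ are the loops determined by the remaining edges.
We multiply loops from left to right.

\begin{lem}
\label{lem_action}
In $\pi_1(X\setminus P,v)$ we have
\begin{align*}
f_*(a_{j,i})&=a_{j+1,i+1}&&\text{for } i<n,\\
f_*(a_{j,n})&=b_{k-1}\,a_{k-1,1}\,b_k^{-1}&&\text{where } k=n-j,\\
f_*(b_j)&=b_{j-1}\,a_{j-1,1}\,a_{j,1}.
\end{align*}
\end{lem}

\begin{proof}
The map $\sigma$ fixes the vertical edges.
It takes the bottom edge of a square to an arc in that square passing above the center.
This arc is homotopic, without crossing the center, to the path along the other three sides.
By (\ref{eq_glue}), the loop $a_{j,n}$ is the edge from $(k,0)$ to $(k+1,0)$. Hence
$$\sigma(b_j)=b_j,\qquad \sigma(a_{j,i})\simeq a_{j,i+1}\ \ (i<n),\qquad \sigma(a_{j,n})\simeq b_k\,a_{k,1}\,b_{k+1}^{-1}.$$

The map $h$ translates the region $y\ge1$ one unit to the right.
The path $h(b_j)$ runs up from $(j-1,0)$ to $(j-1,\frac12)$, crosses $A$ to $(j+1,\frac34)$, and runs up to $(j+1,n)$.
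The crossing lies above the centers of the bottom row, so it can be raised to height $1$. Hence
$$h(a_{j,i})=a_{j+1,i},\qquad h(b_j)\simeq b_{j-1}\,a_{j-1,1}\,a_{j,1}.$$

All these homotopies avoid the set of centers of squares.
This set contains $P$ and is preserved by $h$, so we may compose the formulas.
The first and third claims follow at once, and
\[
f_*(a_{j,n})=(b_{k-1}\,a_{k-1,1}\,a_{k,1})\;a_{k+1,1}\;(b_k\,a_{k,1}\,a_{k+1,1})^{-1}
=b_{k-1}\,a_{k-1,1}\,b_k^{-1}.\qedhere
\]
\end{proof}

\subsection{Proofs of theorems}

\begin{proof}[Proof of Theorems~\ref{thm_main} and \ref{thm_KT}]
Put $t=(4n+1)^{1/n}$. Then $t>1+\frac1n$, because $(1+\frac1n)^n<3$.
Give the generators the weights
$$w(a_{j,i})=t^{i-1},\qquad w(b_j)=2n .$$
The three words in Lemma~\ref{lem_action} have weights
$$t^i=t\,w(a_{j,i}),\qquad 4n+1=t\,w(a_{j,n}),\qquad 2n+2<t\,w(b_j)$$
respectively.
Proposition~\ref{prop_pA} and Lemma~\ref{lem_growth} now give $\delta_{g,n}\le\lambda(\phi)\le t$.
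Consequently, for $n\ge2$,
$$\frac{n\log\delta_{g,n}}{\log n}\le\frac{\log(4n+1)}{\log n},$$
and the right side tends to $1$ as $n\to\infty$.
This proves Theorem~\ref{thm_main}, and with it Theorem~\ref{thm_KT}.
\end{proof}

\begin{rem}
The weight $2n$ was chosen to give a bound in closed form.
One may instead let $t$ be the root greater than $1$ of $(t-1)(t^n-1)=4$ and take $w(b_j)=2/(t-1)$.
Then all three weights are multiplied by exactly $t$, so this root also bounds $\delta_{g,n}$ from above for every $g\ge2$.
\end{rem}

\end{document}
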